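\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\intr}[1]{\llbracket #1\rrbracket}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\kw}[1]{\mathsf{#1}}
\newcommand{\letin}[2]{\kw{let}\ #1\ \kw{in}\ #2}
\newcommand{\Bool}{\kw{Bool}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\smp}{\mathcal{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\beq}{=_{\beta\eta}}
\newcommand{\NEXP}{\textnormal{\textsc{NExpTime}}}
\newcommand{\Tower}{\textnormal{\textsc{Tower}}}

\title{The complexity of $\beta\eta$-equivalence\\ with sums and the empty type}
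\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of $\beta\eta$-equivalence in the simply-typed $\lambda$-calculus with products, sums and the empty type, that is, of equality of morphisms in free bicartesian closed categories. For terms of order at most $r\geq 1$, the problem is complete for co-nondeterministic $(r-1)$-fold exponential time. With no bound on the order it is \Tower-complete, which answers a question of Nguy\~{\^e}n. We also make the finite model property quantitative: inequivalent terms of order $r$ are separated by sets of $(r-1)$-fold exponential size, and no lower tower suffices.

The upper bounds do not go through normal forms for sums. We represent the arguments that separate two terms by \emph{samplers}, functionals that inspect their own arguments at a fixed list of points. Once the observations of a sampler are hashed, the outcome of a run is a polynomial of low degree in the bits recording which points are kept. It follows that a minimal separating sampler is small.
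\end{abstract}

\section{Introduction}

The cost of simply-typed computation is governed by the order of types. Statman \cite{statman79} showed that comparing two simply-typed $\lambda$-terms takes non-elementary time. Schwichtenberg \cite{schw} and Beckmann \cite{beck} found how the length of $\beta$-reduction depends on the order, and Clairambault \cite{clair} did the same for linear head reduction and for interactions between bounded strategies in game semantics. His semantic bound measures an interaction once the sizes of \emph{both} participants are given. To compare two programs, one also needs to know how large an environment must be to tell them apart, and how long it must interact with them.

In the pure calculus this question can be avoided, since it suffices to compare normal forms. It cannot be avoided once programs branch on data supplied by their environment, that is, once the calculus has sums. With $\Bool=1+1$, the $\eta$-law for sums already proves $f\,(f\,(f\,b))=f\,b$ for a variable $f:\Bool\to\Bool$. Decidability of $\beta\eta$-equivalence with binary sums was proved by Ghani \cite{ghani} in 1995, and the extension to the empty type by Scherer \cite{scherer} in 2017. Its complexity has remained open. Nguy\~{\^e}n \cite[\S1.4]{nguyen} asks whether the problem belongs to \Tower, as it does without sums.

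This paper answers that question, and gives the exact complexity at every order. For terms of order at most $r\geq1$, equivalence is co-$(r-1)$-\NEXP-complete: it is coNP-complete at order one, co-\NEXP-complete at order two, and so on (Theorem~\ref{thm:main}). With no bound on the order it is \Tower-complete (Theorem~\ref{thm:tower}). The smallest separating model has, in the worst case, a size that is a tower of $r-1$ exponentials (Theorem~\ref{thm:model}).

The difficulty comes from free variables of higher type. Consider a call such as
\[
F\,(\lambda x.\,F\,(\lambda y.\,g\,x\,y)).
\]
To describe a value for $F$ concisely, one would like to list only its answers to the calls that matter. But two calls can receive different answers only if their arguments differ at some point. Evaluating the arguments at that point produces new calls, which must be told apart from the old ones at new points, and there is no visible bound on this process.

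We do not try to bound it. We start from an arbitrary finite counterexample, in which functionals inspect their arguments at $J$ points, and we shrink it. For a program of size $s$ in a suitable form, a run makes at most $(J+s)^s$ calls. Their observations can therefore be hashed without collision into $O(s\log (J+s))$ bits, by a hash function that is a sum with one summand for each point. Give each point a Boolean variable saying whether its summand is kept. The outcome of the run becomes a polynomial over $\FF$ in these $J$ variables, whose degree is \emph{polylogarithmic} in $J$. A nonzero polynomial is nonzero at a vector whose weight is at most its degree. So points can be discarded until only $2^{O(s\log s)}$ remain, whatever the types of the free variables.

\emph{Related works.} Besides \cite{ghani,scherer}, equivalence with sums has been approached through normalization by evaluation \cite{adhs,bdf} and through rewriting \cite{lindley}. We know of no elementary bound at fixed order, nor of a \Tower\ bound, derived from these methods. Completeness of set-theoretic models is due to Friedman \cite{friedman} for the pure calculus, and to Dougherty and Subrahmanyam \cite{ds} for binary sums. Completeness of \emph{finite} models is due to Statman \cite{statman82} for the pure calculus, and to Scherer \cite{scherer} for the calculus studied here. We rely on Scherer's theorem, but need no bound from its proof. The closest classification by order is that of Terui \cite{terui}, who showed that evaluating a closed pure term of Boolean type and order $2k+2$ is $k$-\textsc{ExpTime}-complete. That problem has no environment to quantify over.

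Several of our tools are classical. We use tabulation hashing \cite{cw}, a minimal-monomial argument familiar from Reed--Muller codes \cite{ms}, Friedman's partial surjections \cite{friedman}, the elimination of redexes one order at a time (as in \cite{schw,terui}), and tilings \cite{bgg}. For first-order free variables, guessing the answers to calls goes back to Ackermann \cite{ack}. The new step is the shrinking argument of Section~\ref{sec:analysis}.

\emph{Outline.} Section~\ref{sec:prelim} fixes the calculus and recalls Scherer's theorem. Section~\ref{sec:samplers} introduces a small language of programs, and the samplers against which they run. Section~\ref{sec:analysis} bounds the size of samplers. These two sections do not mention sums and can be read on their own. Section~\ref{sec:conv} compiles terms to programs, proves the lower bounds, and concludes.

\section{Preliminaries}\label{sec:prelim}

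\subsection{Syntax and equations of the $\lambda$-calculus with sums}

With $X$ ranging over atoms and $i$ over $\{1,2\}$, the \textbf{types} and \textbf{terms} are:
\begin{align*}
A,B &::= X\mid 0\mid 1\mid A\times B\mid A+B\mid A\to B\\
M,N &::= x\mid\lambda x^A.M\mid M\,N\mid\langle\rangle\mid\langle M,N\rangle\mid\pi_iM\mid\iota_i^{A+B}M\mid\delta(M,N_1,N_2)\mid\kw{abort}_A\,M
\end{align*}
The typing rules are the usual ones. In particular the case analysis $\delta(M,N_1,N_2)$ has type $C$ when $M:A_1+A_2$ and $N_i:A_i\to C$. The relation $\beq$ is the typed congruence generated by
\begin{gather*}
(\lambda x.M)\,N=M[N/x]\qquad \pi_i\langle M_1,M_2\rangle=M_i\qquad \delta(\iota_iM,N_1,N_2)=N_i\,M\\
M=\lambda x.M\,x\qquad M=\langle\pi_1M,\pi_2M\rangle\qquad M=\langle\rangle\\
P[M/z]=\delta(M,\ \lambda x.P[\iota_1x/z],\ \lambda y.P[\iota_2y/z])
\end{gather*}
at the appropriate types and with the usual freshness conditions, and by the rule that any two terms of the same type are equal in a context where some term has type $0$.

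We extend the notions of level and order used in \cite{beck,clair}. The \textbf{level} of a type is given by $\lv(X)=\lv(0)=\lv(1)=0$ and
\[
\lv(A\times B)=\lv(A+B)=\max(\lv(A),\lv(B)),\qquad \lv(A\to B)=\max(\lv(A)+1,\lv(B)).
\]
The \textbf{order} of a term is the largest level of the type of one of its subterms. An \textbf{instance} is a pair of terms $\Gamma\vdash M,N:A$. Its order is the larger of the orders of $M$ and $N$. Its \textbf{size} $n$ is the number of symbols in $\Gamma$, $M$ and $N$, annotations included. The type of any subterm then has size at most $n^2$.

\subsection{Finite models}

A \textbf{valuation} $\nu$ assigns a finite, possibly empty, set to each atom. It extends to all types, with $0$ empty, $1$ a singleton, and $\times,+,\to$ read as cartesian product, disjoint union and the set of all functions. A term $\Gamma\vdash M:A$ denotes a function $\intr M_\nu:\intr\Gamma_\nu\to\intr A_\nu$.

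\begin{thm}[Scherer \cite{scherer}]\label{thm:scherer}
For $\Gamma\vdash M,N:A$, we have $M\beq N$ if and only if $\intr M_\nu=\intr N_\nu$ for every valuation $\nu$.
\end{thm}

We say that $\nu$ \textbf{separates} $M$ and $N$ when $\intr M_\nu\neq\intr N_\nu$.

\subsection{Growth rates and complexity classes}

We set $2_0^n=n$ and $2_{k+1}^n=2^{2_k^n}$. Logarithms are in base two. The class $k$-\NEXP\ consists of the problems decided nondeterministically in time $2_k^{n^{O(1)}}$, so $0$-\NEXP\ is NP. Their complements form co-$k$-\NEXP. Hardness for these classes is under polynomial-time many-one reductions. The class \Tower\ \cite{schmitz} consists of the problems decided in time $2^1_{f(n)}$ for some elementary function $f$, and hardness for it is under elementary reductions.

\section{Programs and samplers}\label{sec:samplers}

In this section we introduce the two participants of an interaction. Programs are $\eta$-long terms with explicit definitions, computing tuples over a finite set. Samplers supply the values of their free variables.

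\subsection{Programs}

A \textbf{sort} is an expression $\sigma=(\sigma_1,\dots,\sigma_m)\to k$, where $m,k\geq0$ and the $\sigma_i$ are sorts, called its \textbf{argument sorts}. The number $k$ is its \textbf{width}. If $m=0$ the sort is \textbf{ground} and has level $0$. Otherwise its level is $1+\max_i\lv(\sigma_i)$. Its size is $1+k$ plus the sizes of the $\sigma_i$.

A \textbf{domain} is a finite set $D$ containing two distinct elements $0$ and $1$. Over $D$, the sort above denotes the set $\intr\sigma$ of all functions $\intr{\sigma_1}\times\dots\times\intr{\sigma_m}\to D^k$. For a ground sort this is just $D^k$, whose elements we call \textbf{values}.

\begin{defi}
\textbf{Expressions} $t$ and \textbf{abstractions} $u$ are given by:
\begin{align*}
t&::= x(u_1,\dots,u_m)\mid \kw{op}(t_1,\dots,t_m)\mid\letin{x_1=u_1,\dots,x_m=u_m}{t}\\
u&::=\lambda y_1\dots y_m.\,t
\end{align*}
where always $m\geq0$. Variables have sorts, and each expression has a ground sort. In a \textbf{call} $x(\vec u)$, the abstractions $\vec u$ have the argument sorts of $x$, and the call has the width of $x$. The abstraction $\lambda\vec y.t$ has sort $(\vec\sigma)\to k$, where $\vec\sigma$ are the sorts of $\vec y$ and $k$ is the width of its \textbf{body} $t$. An abstraction with no parameter is identified with its body. In a $\kw{let}$, each $x_i$ has the sort of $u_i$ and its scope is $t$ alone.

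The \textbf{operations} $\kw{op}$ are the constants $1$ and $0^k$, concatenation of two tuples, selection of a segment of a tuple, the conditional $\kw{if}(t,t_0,t_1)$, and the test $\kw{neq}(t_0,t_1)$. The conditional returns $t_0$ if $t$, of width $1$, is $0$, and returns $t_1$ otherwise. The test returns $0$ if its two arguments are equal, and $1$ otherwise.
\end{defi}

Given elements $\rho(x)\in\intr\sigma$ for its free variables, an expression has the evident denotation $\intr t\rho\in D^k$, and likewise for abstractions. A \textbf{program} is an expression of width $1$. It is \textbf{satisfiable over $D$} if $\intr t\rho\neq0$ for some $\rho$, and \textbf{satisfiable} if this holds over some domain.

We use three measures. The \textbf{size} $|t|$ is the number of occurrences of expressions in $t$, including $t$ itself; an abstraction has the size of its body. The \textbf{sort size} is the largest size of the sort of a variable, expression or abstraction in $t$. The \textbf{rank} is the largest level of a $\kw{let}$-bound variable, or $0$ if there is none. The rank places no restriction on the other variables.

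\subsection{Samplers}

Fix a domain $D$ and a program $t$. We only consider the finitely many sorts obtained from those of the variables of $t$ by repeatedly taking argument sorts.

\begin{defi}
A \textbf{sampler} $\smp$ gives a finite set of \textbf{names} for each sort. The names of a ground sort are required to be its values. For each non-ground sort $\sigma=(\sigma_1,\dots,\sigma_m)\to k$, it also gives:
\begin{itemize}
\item A set $P_\sigma$ of \textbf{probes}. A probe is a pair $p=(i,\vec b)$, where $1\leq i\leq m$ and $\vec b$ is a tuple of names of the argument sorts of $\sigma_i$. We write $k_p$ for the width of $\sigma_i$. An \textbf{observation} of sort $\sigma$ is a family $\alpha\in\prod_{p\in P_\sigma}D^{k_p}$.
\item For each name $a$ of sort $\sigma$, a \textbf{table} $T_a$, which is a function from observations of sort $\sigma$ to $D^k$.
\end{itemize}
The sets $P_\sigma$ are regarded as disjoint. The \textbf{weight} of $\smp$ is the total number of probes.
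\end{defi}

A name $a$ of sort $\sigma$ denotes an element $\intr a\in\intr\sigma$, by induction on the level. A value denotes itself, and otherwise:
\begin{equation}\label{eq:name}
\intr a(f_1,\dots,f_m)=T_a\Big(\big(f_i(\intr{\vec b})\big)_{(i,\vec b)\in P_\sigma}\Big).
\end{equation}
In the language of games, a name is a strategy that asks a fixed list of questions and then answers. No consistency condition is imposed: any probes and tables define genuine functionals. We are therefore free to modify them, although doing so may change the denotation of every name.

\subsection{Running a program against a sampler}

From now until the end of Section~\ref{sec:analysis}, the program $t$ has rank at most $1$ and size $s$. So a $\kw{let}$-bound abstraction has only ground parameters. We list the occurrences of expressions in $t$ as $t_1,\dots,t_s=t$ in post-order, the definitions of a $\kw{let}$ coming before its body.

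An \textbf{environment} $e$ for $t_i$ is defined on the variables in scope at $t_i$, including the free variables of $t$. It maps a ground variable to a value. It maps a non-ground $\kw{let}$-bound variable to a \textbf{closure}, made of the abstraction defining that variable in $t$ and of an environment for that $\kw{let}$. It maps any other variable to a name of its sort. Note that environments mention neither probes nor tables.

\begin{defi}\label{def:run}
The \textbf{result} of $(t_i,e)$ against $\smp$ is the value computed as follows.
\begin{itemize}
\item \textsc{Var.} For a ground variable $x$, return $e(x)$.
\item \textsc{Op.} For an operation, evaluate all its arguments in $e$, and apply it.
\item \textsc{Let.} Evaluate the ground definitions in $e$, and form closures with $e$ for the others. Evaluate the body in the extended environment.
\item \textsc{Call.} For $x(\vec u)$ with $e(x)$ a closure $(\lambda\vec y.t',e')$, evaluate the ground arguments $\vec u$ in $e$, obtaining $\vec v$. Then evaluate $t'$ in $e'[\vec y\mapsto\vec v]$.
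\item \textsc{Query.} For $x(\vec u)$ with $e(x)$ a name $a$ of non-ground sort $\sigma$, consider each probe $p=(l,\vec b)\in P_\sigma$. Write $u_l=\lambda\vec y.t'$, and let $\alpha_p$ be the result of $t'$ in $e[\vec y\mapsto\vec b]$. Return $T_a(\alpha)$.
\end{itemize}
The \textbf{run} of $(t_i,e)$ is the tree of recursive evaluations that this produces.
\end{defi}

\begin{lem}[Run lemma]\label{lem:run}
Every evaluation directly invoked by $(t_i,e)$ concerns some $t_{i'}$ with $i'<i$. Against a sampler of weight $J$, a run has at most $(J+s)^s$ nodes. Its result is $\intr{t_i}\intr e$, where $\intr e$ replaces names and closures by their denotations.
\end{lem}
\begin{proof}
The invoked expression lies strictly inside $t_i$, except for the body $t'$ in \textsc{Call}. There $t'$ belongs to a definition of a $\kw{let}$ whose body contains $t_i$, so it also comes earlier. Hence a branch of the run has at most $s$ nodes. A \textsc{Query} node has at most $J$ children. Any other node has fewer than $s$, since its children concern distinct occurrences. The bound follows. The last claim is proved by induction on $i$, the case \textsc{Query} being \eqref{eq:name}.
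\end{proof}

A \textbf{witness} is a pair $(\smp,e)$ such that the result of $(t,e)$ against $\smp$ is not $0$. Its weight is that of $\smp$.

\begin{prop}\label{prop:witness}
The program $t$ is satisfiable over $D$ if and only if it has a witness over $D$.
\end{prop}
\begin{proof}
A witness gives satisfiability by Lemma~\ref{lem:run}. Conversely, take as names of sort $\sigma$ all the elements of the finite set $\intr\sigma$, and take all possible probes. An observation is then the list of the graphs of a tuple of arguments. Let $T_a$ apply $a$ to that tuple. By induction on the level, $\intr a=a$ for every name. So any $\rho$ with $\intr t\rho\neq0$ forms a witness with this sampler.
\end{proof}

\section{Samplers and their complexity analysis}\label{sec:analysis}

The witness just constructed is enormous. Its weight is a tower of exponentials whose height grows with the levels of the free variables, and it depends on $|D|$, on which we have no bound. In this section we remove both dependencies.

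Fix a witness $(\smp,e_0)$ of weight $J\geq1$, and let $P$ be the set of all its probes. We set
\[
j=2s\lceil\log(J+s)\rceil .
\]
Call an observation \textbf{relevant} if it is formed at some \textsc{Query} node in the run of $(t,e_0)$ against $\smp$.

\subsection{Hashing observations}

\begin{lem}[Hashing lemma]\label{lem:hash}
There are functions $h_p:D^{k_p}\to\FF^j$, for $p\in P$, such that for each non-ground sort $\sigma$, the map
\[
h_\sigma(\alpha)=\sum_{p\in P_\sigma}h_p(\alpha_p)
\]
is injective on the relevant observations of sort $\sigma$.
\end{lem}
\begin{proof}
Choose all the vectors $h_p(v)$ independently and uniformly. If $\alpha_p\neq\alpha'_p$ for some $p$, then the random vector $h_p(\alpha_p)$ appears exactly once in $h_\sigma(\alpha)+h_\sigma(\alpha')$. So this sum vanishes with probability $2^{-j}$. By Lemma~\ref{lem:run} there are fewer than $(J+s)^{2s}\leq2^j$ pairs of distinct relevant observations, so some choice has no collision.
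\end{proof}

For each name $a$ of non-ground sort $\sigma$ and width $k$, we can thus fix a function $G_a:\FF^j\to D^k$ such that
\begin{equation}\label{eq:G}
G_a(h_\sigma(\alpha))=T_a(\alpha)\qquad\text{for every relevant $\alpha$ of sort $\sigma$.}
\end{equation}

\begin{defi}
For $z\in\FF^P$, the sampler $\smp_z$ has the same names as $\smp$. Its probes are the $p\in P$ with $z_p=1$, and its tables are
\[
T^z_a(\alpha)=G_a\Big(\sum_{p\in P_\sigma,\ z_p=1}h_p(\alpha_p)\Big).
\]
\end{defi}

The weight of $\smp_z$ is the number of ones in $z$. All these samplers have the same environments. Write $\mathbf 1$ for the vector whose coordinates are all $1$.

\begin{lem}\label{lem:ones}
The pair $(\smp_{\mathbf 1},e_0)$ is a witness.
\end{lem}
\begin{proof}
We show, from the leaves up, that each node in the run of $(t,e_0)$ against $\smp$ has the same result against $\smp_{\mathbf 1}$. Only \textsc{Query} depends on the sampler. At such a node the probes are the same, so by induction hypothesis the same observation is formed. It is relevant, and \eqref{eq:G} applies.
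\end{proof}

For other values of $z$, the run may be entirely different, and its observations may collide. We will not need to control it. All we need is its degree as a function of $z$.

\subsection{The degree of a run}

Every function $\FF^P\to\FF$ is given by a unique multilinear polynomial, whose degree we call the \textbf{degree} of the function. Reducing a polynomial by $z_p^2=z_p$ does not increase its degree, so any polynomial representing the function gives an upper bound.

For an environment $e$ for $t_i$ and a value $v$, let $\chi[t_i,e,v](z)$ be $1$ if the result of $(t_i,e)$ against $\smp_z$ is $v$, and $0$ otherwise. This is defined for every environment $e$, whether or not it occurs in a run of $(t,e_0)$.

\begin{lem}[Degree lemma]\label{lem:degree}
For all $i$, $e$ and $v$, the function $\chi[t_i,e,v]$ has degree at most $(2j)^i$.
\end{lem}
\begin{proof}
By induction on $i$, for all $e$ and $v$ at once. Put $d=(2j)^{i-1}$. By Lemma~\ref{lem:run}, the induction hypothesis bounds by $d$ the degree of the indicator of any evaluation invoked by $t_i$, in any environment. Which rule applies to $(t_i,e)$ does not depend on $z$.
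\begin{itemize}
\item \textsc{Var.} The function is constant.
\item \textsc{Op.} With arguments $t'_1,\dots,t'_m$, the function is the sum of $\prod_l\chi[t'_l,e,v_l]$ over the tuples $\vec v$ that the operation sends to $v$. Its degree is at most $sd\leq2jd$.
\item \textsc{Let} and \textsc{Call.} These rules evaluate some ground expressions $t'_1,\dots,t'_m$ in $e$, with $m<s$. They then evaluate a body $t'$ in an environment $e_{\vec v}$, which is determined by $e$ and by the results $\vec v$. Hence
\[
\chi[t_i,e,v]=\sum_{\vec v}\ \chi[t',e_{\vec v},v]\cdot\prod_{l=1}^m\chi[t'_l,e,v_l],
\]
which again has degree at most $sd$.
\item \textsc{Query.} Let $a$ be the name called, of sort $\sigma$. For $p\in P_\sigma$, let $(t'_p,e_p)$ be the expression and environment that the rule associates with $p$. They do not depend on $z$. The result against $\smp_z$ is $G_a(H(z))$, where
\[
H(z)=\sum_{p\in P_\sigma}z_p\sum_{v'\in D^{k_p}}\chi[t'_p,e_p,v'](z)\;h_p(v')\ \in\ \FF^j .
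\]
Each of the $j$ coordinates of $H$ has degree at most $1+d$, however many probes there are. The indicator of $G_a^{-1}(v)$ is a function of $j$ bits, so it has degree at most $j$. The composite has degree at most $j(1+d)\leq2jd$.\qedhere
\end{itemize}
\end{proof}

\begin{lem}[Shrinking lemma]\label{lem:shrink}
There is a witness over $D$ of weight at most $(2j)^s$.
\end{lem}
\begin{proof}
Let $\varphi=1+\chi[t,e_0,0]$, so that $\varphi(z)=1$ exactly when $(\smp_z,e_0)$ is a witness. By Lemma~\ref{lem:ones}, $\varphi$ is not the zero function. Among the monomials of its multilinear polynomial, choose $\prod_{p\in I}z_p$ with $I$ minimal for inclusion. By Lemma~\ref{lem:degree}, $|I|\leq(2j)^s$. At the characteristic vector of $I$ this monomial is $1$, and by minimality all the others are $0$. So this vector gives a witness of weight $|I|$.
\end{proof}

\subsection{Upper bounds}

The number $j$ still depends on the witness we started from, but only logarithmically. Starting from a minimal witness removes this dependency.

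\begin{thm}[Small samplers]\label{thm:small}
If a program of rank at most $1$ and size $s$ is satisfiable over $D$, then it has a witness over $D$ of weight at most $(5s)^{4s}$.
\end{thm}
\begin{proof}
By Proposition~\ref{prop:witness} there is a witness. Take one of least weight $J$. We may assume $J>s$, so that $J\geq2$ and $\lceil\log(J+s)\rceil\leq\log J+2\leq3\log J$. By Lemma~\ref{lem:shrink} and minimality,
\[
J\leq(2j)^s\leq(12\,s\log J)^s .
\]
Put $y=J^{1/s}$. Then $y\leq12s^2\log y\leq24s^2\sqrt y$, so $y\leq576s^4\leq(5s)^4$.
\end{proof}

\begin{thm}[Upper bound]\label{thm:sat}
Consider programs of rank at most $1$, size $s$ and sort size $w$.
\begin{enumerate}
\item A program satisfiable over $D$ is satisfiable over a domain $D'\subseteq D$ with $|D'|\leq w^2\,2^{O(s^3)}$.
\item Satisfiability is decidable in nondeterministic time $w^{O(1)}2^{O(s^3)}$.
\end{enumerate}
For programs of rank $0$ in which every variable has level at most $1$, both bounds can be replaced by $(sw)^{O(1)}$.
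\end{thm}
\begin{proof}
Take a witness $(\smp,e)$ of weight $J\leq(5s)^{4s}$. Its run has $L\leq(J+s)^s=2^{O(s^3)}$ nodes. Let $D'$ consist of $0$, $1$, and the entries of the values that occur in $e$, in a probe, or as the result of a node of the run. Then $|D'|\leq2+w(s+wJ+L)$.

We cut $\smp$ down to a sampler over $D'$ with the same probes. We keep only the non-ground names that occur in $e$ or in a probe; there are at most $s+wJ$ of them. We keep the at most $L$ table entries consulted by the run, and let all other entries be tuples of zeros. The run is unchanged, so we have a witness over $D'$. This proves~(1).

The operations commute with bijections of domains that fix $0$ and $1$, so we may take $D'$ to be an initial segment of $\mathbb N$. The new witness is described by $|D'|$, the names, the probes, $e$, and the list of retained table entries. This takes $w^{O(1)}2^{O(s^3)}$ bits. For (2), guess such a description with at most $(5s)^{4s}$ probes, check that no table entry is listed twice, perform the run, and accept if its result is not $0$. The running time is bounded by Lemma~\ref{lem:run}, and the algorithm is correct by Proposition~\ref{prop:witness}.

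In the last case of the statement there are no closures, and all arguments of calls are ground. A probe is then just an argument position. So $J\leq(sw)^{O(1)}$, and a run visits each occurrence at most once, which gives $L\leq s$. The same proof yields the polynomial bounds.
\end{proof}

\begin{rem}
The levels of the free variables do not affect the height of these bounds. For instance, take $D=\{0,1\}$, so that $D'=D$. Then equality of $\beta$-normal $\eta$-long terms with ground conditionals, in the full type hierarchy over the Booleans, is in co-\NEXP\ with no restriction on the order. Yet the sets over which their free variables range have non-elementary size.
\end{rem}

\section{Samplers and $\beta\eta$-equivalence}\label{sec:conv}

We now return to terms. Subsection~\ref{sub:empty} disposes of empty types. Subsection~\ref{sub:compile} compiles an instance of order $r$ to a program of rank at most $r-1$, and Subsection~\ref{sub:rank} lowers that rank to $1$. The point needing care is that no step may raise the order, since this would cost an exponential. Subsection~\ref{sub:lower} gives the lower bounds and Subsection~\ref{sub:exact} collects the results.

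\subsection{Removing empty types}\label{sub:empty}

Let $E$ be a set of atoms. Call a type \textbf{$E$-true} if it is true as a formula of classical propositional logic, when exactly the atoms of $E$ are false. If $\nu$ is empty exactly on $E$, then $\intr A_\nu$ is nonempty exactly when $A$ is $E$-true. In particular, if $\Gamma\vdash M:A$ and all the types in $\Gamma$ are $E$-true, then so is $A$.

For an $E$-true type $A$ we define a type $A^E$, in which $0$ and the atoms of $E$ do not occur:
\begin{itemize}
\item $X^E=X$, $1^E=1$, and $(A\times B)^E=A^E\times B^E$.
\item $(A_1+A_2)^E$ is $A_1^E+A_2^E$ if both summands are $E$-true, and $A_i^E$ if only $A_i$ is.
\item $(A\to B)^E$ is $A^E\to B^E$ if $A$ is $E$-true, and $1$ otherwise.
\end{itemize}
For a term $M$ in an $E$-true context, we define $M^E$ homomorphically, with three exceptions. If $A$ is not $E$-true, then $(\lambda x^A.M)^E=\langle\rangle$. If only the $i$-th summand of the relevant sum is $E$-true, then $(\iota_iM)^E=M^E$ and $\delta(M,N_1,N_2)^E=N_i^E\,M^E$. The recursion stays within $E$-true contexts. So it never meets $\kw{abort}$, nor an injection from a false summand, nor an argument of false type. The translation increases neither size nor order.

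We write $\intr-_D$ for the interpretation in which every atom is the domain $D$.

\begin{lem}\label{lem:empty}
For $\Gamma\vdash M,N:A$, we have $M\neq_{\beta\eta}N$ if and only if there are $E$ and $D$ such that $\Gamma$ is $E$-true and $\intr{M^E}_D\neq\intr{N^E}_D$. In that case, the valuation that is empty on $E$ and equal to $D$ elsewhere separates $M$ and $N$.
\end{lem}
\begin{proof}
If $\nu$ is empty exactly on $E$, there are evident bijections $\intr B_\nu\cong\intr{B^E}_\nu$ for $E$-true $B$. By induction on terms, they identify $\intr M_\nu$ with $\intr{M^E}_\nu$. With Theorem~\ref{thm:scherer}, this gives the ``if'' direction and the last claim.

Conversely, let $\nu$ separate $M$ and $N$, and let $E$ be the set of atoms on which it is empty. The set $\intr\Gamma_\nu$ is nonempty, so $\Gamma$ is $E$-true and $\nu$ separates $M^E$ and $N^E$. Choose a domain $D$ with a surjection onto $\nu(X)$ for each of the remaining atoms $X$ of the instance. As in \cite{friedman}, extend these surjections to a logical relation $R_B\subseteq\intr B_D\times\intr B_\nu$, for the types $B$ built from these atoms without $0$.

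Each $R_B$ is a surjective partial function, by induction on $B$. This is clear for $1$, products and sums. At $B\to C$, functionality follows from the surjectivity of $R_B$ and the functionality of $R_C$. For surjectivity, given $g$, send each $b$ in the domain of $R_B$ to an $R_C$-preimage of $g(R_B(b))$, and send the other elements anywhere in the nonempty set $\intr C_D$.

The two interpretations of a term send related arguments to related results. So $\intr{M^E}_D=\intr{N^E}_D$ would imply $\intr{M^E}_\nu=\intr{N^E}_\nu$, a contradiction.
\end{proof}

\subsection{Compiling terms to programs}\label{sub:compile}

In this subsection types do not contain $0$, and all atoms are interpreted by a domain $D$. All types are then nonempty, so we may drop from the context the variables that do not occur in the terms.

\subsubsection{Constructions on abstractions}

For sorts $\sigma=(\vec\sigma)\to k$ and $\tau=(\vec\tau)\to l$, we set
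\[
\sigma\otimes\tau=(\vec\sigma,\vec\tau)\to k+l,\qquad\qquad \sigma\Rightarrow\tau=(\sigma,\vec\tau)\to l .
\]
We identify $\intr{\sigma\Rightarrow\tau}$ with the set of functions from $\intr\sigma$ to $\intr\tau$. With bound variables renamed as needed, we define:
\begin{align*}
\up x&=\lambda\vec y.\,x(\up y_1,\dots,\up y_m) &
\kw{zero}&=\lambda\vec y.\,0^k\\
\kw{pair}(\lambda\vec x.t,\lambda\vec y.t')&=\lambda\vec x\vec y.\ t\cdot t' &
\kw{cond}(t,\lambda\vec y.t_0,\lambda\vec y.t_1)&=\lambda\vec y.\,\kw{if}(t,t_0,t_1)\\
\kw{fst}(\lambda\vec x\vec y.t)&=\lambda\vec x.\,\letin{\vec y=\kw{zero}}{t_{\leq k}} &
\kw{lam}\,x.(\lambda\vec y.t)&=\lambda x\vec y.\,t\\
\kw{snd}(\lambda\vec x\vec y.t)&=\lambda\vec y.\,\letin{\vec x=\kw{zero}}{t_{>k}} &
\kw{app}(\lambda x\vec y.t,u)&=\lambda\vec y.\,\letin{x=u}{t}
\end{align*}
Here $t\cdot t'$ is concatenation. The constructions $\kw{fst}$ and $\kw{snd}$ apply at sort $\sigma\otimes\tau$, and select respectively the first $k$ and the last $l$ components.

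Each construction acts on denotations, and we use the same name for that action. Thus $\up x$ denotes the same element as $x$, the constructions $\kw{lam}$ and $\kw{app}$ are abstraction and application, and
\[
\kw{fst}(\kw{pair}(p,q))=p,\qquad\kw{snd}(\kw{pair}(p,q))=q .
\]
Two syntactic facts will be used. First, each construction uses each of its arguments once, and adds $O(w)$ to the size if the sorts involved have size at most $w$. Second, when $\kw{fst}$, $\kw{snd}$ or $\kw{app}$ is used at a sort $\sigma\otimes\tau$ or $\sigma\Rightarrow\tau$ of level at most $r$, the variables it binds by a $\kw{let}$ have level at most $r-1$. The other constructions introduce no $\kw{let}$.

\subsubsection{The translation}

Let $o$ be the ground sort of width $1$. We translate types to sorts by $X^*=o$, by letting $1^*$ be the ground sort of width $0$, and by
\[
(A\times B)^*=A^*\otimes B^*,\qquad(A+B)^*=o\otimes(A^*\otimes B^*),\qquad(A\to B)^*=A^*\Rightarrow B^* .
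\]
Then $\lv(A^*)=\lv(A)$, and the size of $A^*$ is linear in that of $A$. For sums we abbreviate $\kw{tag}(u)=\kw{fst}(u)$ and
\begin{align*}
\kw{in}_1(u)&=\kw{pair}(0,\kw{pair}(u,\kw{zero})) & \kw{out}_1(u)&=\kw{fst}(\kw{snd}(u))\\
\kw{in}_2(u)&=\kw{pair}(1,\kw{pair}(\kw{zero},u)) & \kw{out}_2(u)&=\kw{snd}(\kw{snd}(u)).
\end{align*}
A term $M:A$ is translated to an abstraction $M^*$ of sort $A^*$. We set $x^*=\up x$ and $\langle\rangle^*=\kw{zero}$. Abstraction, application, pairing, projections and injections are translated by $\kw{lam}$, $\kw{app}$, $\kw{pair}$, $\kw{fst}$ and $\kw{snd}$, and $\kw{in}_i$. Finally, $\delta(M,N_1,N_2)^*$ is
\[
\kw{app}\Big(\kw{lam}\,x.\,\kw{cond}\big(\kw{tag}(\up x),\ \kw{app}(N_1^*,\kw{out}_1(\up x)),\ \kw{app}(N_2^*,\kw{out}_2(\up x))\big),\ M^*\Big).
\]
The outer $\kw{app}$ is used at the sort $(A_1+A_2\to C)^*$, whose level is the larger of the levels of the types of $N_1$ and $N_2$. So if $M$ has order at most $r$, with $r\geq1$, then $M^*$ has rank at most $r-1$.

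We define a relation $p\Vdash a$ between $p\in\intr{A^*}$ and $a\in\intr A_D$, by induction on $A$. At an atom it is equality, and at $1$ it always holds. Otherwise:
\begin{itemize}
\item $p\Vdash(a,b)$ if $\kw{fst}(p)\Vdash a$ and $\kw{snd}(p)\Vdash b$.
\item $p\Vdash\iota_1a$ if $\kw{tag}(p)=0$ and $\kw{out}_1(p)\Vdash a$. Likewise, $p\Vdash\iota_2b$ if $\kw{tag}(p)\neq0$ and $\kw{out}_2(p)\Vdash b$.
\item $f\Vdash g$, at a function type, if $p\Vdash a$ implies $f(p)\Vdash g(a)$.
\end{itemize}

\begin{lem}\label{lem:fund}
If $\rho'(x)\Vdash\rho(x)$ for each variable of the context, then $\intr{M^*}\rho'\Vdash\intr M_D\,\rho$.
\end{lem}
\begin{proof}
By induction on $M$. Pairs and injections use the two equations for $\kw{pair}$ above. For $\delta(M,N_1,N_2)$, suppose that $M$ denotes $\iota_ia$ and that $M^*$ denotes $p$. By induction hypothesis, $\kw{tag}(p)$ selects the $i$-th branch and $\kw{out}_i(p)\Vdash a$. We conclude by the induction hypothesis for $N_i$. The other cases are the definition of $\Vdash$.
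\end{proof}

\subsubsection{Canonical representatives}

An element of $\intr A_D$ can have several representatives, and an element of $\intr{A^*}$ can represent nothing. So we cannot compare $M^*$ and $N^*$ directly. We first define total maps $\enc_A:\intr A_D\to\intr{A^*}$ and $\dec_A:\intr{A^*}\to\intr A_D$. At atoms and at $1$ they are the evident bijections. Otherwise:
\begin{align*}
\enc(a,b)&=\kw{pair}(\enc\,a,\enc\,b) & \dec_{A\times B}(p)&=(\dec(\kw{fst}\,p),\dec(\kw{snd}\,p))\\
\enc(\iota_ia)&=\kw{in}_i(\enc\,a) & \dec_{A+B}(p)&=\iota_i\,\dec(\kw{out}_i\,p)\\
\enc_{A\to B}(g)&=\enc_B\circ g\circ\dec_A & \dec_{A\to B}(f)&=\dec_B\circ f\circ\enc_A
\end{align*}
In $\dec_{A+B}(p)$, the index $i$ is $1$ if $\kw{tag}(p)=0$, and $2$ otherwise.

\begin{lem}\label{lem:encdec}
We have $\enc(a)\Vdash a$, and $p\Vdash a$ implies $\dec(p)=a$. In particular $\enc$ is injective and $\dec$ is surjective.
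\end{lem}
\begin{proof}
By simultaneous induction on the type. Only function types need comment. If $p\Vdash a$, then $\enc(g)(p)=\enc(g(a))\Vdash g(a)$. If $f\Vdash g$, then $f(\enc\,a)\Vdash g(a)$ for every $a$, so $\dec(f)(a)=g(a)$.
\end{proof}

The composite $\enc_A\circ\dec_A$ is the action of a construction $\kw{can}_A$ on abstractions. It is the identity at atoms and at $1$, and otherwise:
\begin{align*}
\kw{can}_{A\times B}(u)&=\kw{pair}\big(\kw{can}_A(\kw{fst}\,u),\ \kw{can}_B(\kw{snd}\,u)\big)\\
\kw{can}_{A+B}(u)&=\kw{cond}\big(\kw{tag}\,u,\ \kw{in}_1(\kw{can}_A(\kw{out}_1u)),\ \kw{in}_2(\kw{can}_B(\kw{out}_2u))\big)\\
\kw{can}_{A\to B}(u)&=\kw{lam}\,x.\ \kw{app}\big(\kw{lam}\,y.\,\kw{can}_B(\kw{app}(u,\up y)),\ \kw{can}_A(\up x)\big).
\end{align*}
This only uses the basic constructions at sorts of level at most $\lv(A)$. Write $|A|$ for the number of nodes of $A$, and let $w$ bound the sizes of the sorts involved. For a large enough constant $c$, we have
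\begin{equation}\label{eq:cansize}
|\kw{can}_A(u)|\leq|A|\cdot(|u|+cw|A|).
\end{equation}
This holds by induction on $A$. Each clause makes one recursive call for each immediate subtype, on an argument of size at most $|u|+cw$, and adds at most $|u|+cw$ further nodes.

\begin{prop}[Compilation]\label{prop:compile}
From an instance $\Gamma\vdash M,N:A$ without $0$, of size $n$ and of order at most $r$ with $r\geq1$, one can compute in time $n^{O(1)}$ a program $t$ such that:
\begin{enumerate}
\item $t$ has rank at most $r-1$, its variables have level at most $r$, and its size and sort size are $n^{O(1)}$.
\item For every domain $D$, $t$ is satisfiable over $D$ if and only if $\intr M_D\neq\intr N_D$.
\end{enumerate}
The polynomials do not depend on $r$.
\end{prop}
\begin{proof}
Let $M^\dagger$ be $\kw{can}_A(M^*)$, except that each occurrence of a free variable $x:B$ of $M$ is translated by $\kw{can}_B(\up x)$ instead of $\up x$. For any $\rho'$, Lemmas~\ref{lem:fund} and~\ref{lem:encdec} give
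\[
\intr{M^\dagger}\rho'=\enc\big(\dec\big(\intr{M^*}(\enc\circ\dec\circ\rho')\big)\big)=\enc\big(\intr M_D(\dec\circ\rho')\big),
\]
and likewise for $N$. As $\enc$ is injective and $\dec$ is surjective, $M^\dagger$ and $N^\dagger$ have the same denotation exactly when $M$ and $N$ do. Write $M^\dagger=\lambda\vec y.t_M$ and $N^\dagger=\lambda\vec y.t_N$. Then $t=\kw{neq}(t_M,t_N)$, with $\vec y$ left free, satisfies (2).

All the sorts used have level at most $r$ and size $O(n^2)$. So (1) follows from the two syntactic facts above and from \eqref{eq:cansize}.
\end{proof}

\subsection{Lowering the rank}\label{sub:rank}

\begin{lem}[Rank lemma]\label{lem:rank}
Let $t$ be an expression of rank at most $\ell$, with $\ell\geq1$, and of sort size $w$. There is an expression $\Phi(t)$ with the same denotation, of rank at most $\ell-1$ and sort size at most $w$, such that $|\Phi(t)|<2^{|t|}$. It is computable in time $(w2^{|t|})^{O(1)}$.
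\end{lem}
\begin{proof}
For $u=\lambda\vec y.t'$, let $t\{u/x\}$ be obtained from $t$ by replacing, from the inside out, each call $x(\vec u')$ by $\letin{\vec y=\vec u'}{t'}$, with bound variables renamed. This has the same denotation as $\letin{x=u}t$, and size at most $|t|(1+|u|)$. The new $\kw{let}$-bound variables $\vec y$ have level less than that of $x$.

To compute $\Phi(t)$, first apply $\Phi$ to the immediate subexpressions $t'_1,\dots,t'_m$ of $t$, counting among them the bodies of its abstractions. If $t$ is a $\kw{let}$, then remove from it the definitions of level $\ell$, and substitute them one after the other in what remains. Their bodies already have rank less than $\ell$, and none of them mentions a variable bound by this $\kw{let}$. So the result has rank less than $\ell$.

Before the substitutions, the size is $1+\sum|\Phi(t'_i)|\leq\prod(1+|\Phi(t'_i)|)$, where $i$ ranges over the subexpressions not removed. Substituting a removed $t'_i$ multiplies the size by at most $1+|\Phi(t'_i)|$. By induction,
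\[
|\Phi(t)|\leq\prod_{i=1}^m(1+|\Phi(t'_i)|)\leq\prod_{i=1}^m2^{|t'_i|}=2^{|t|-1}.
\]
The same bound holds for all intermediate expressions, which gives the running time.
\end{proof}

\begin{prop}[Upper bound]\label{prop:upper}
There is a polynomial $q$ such that, for instances of size $n$ and order at most $r$, with $r\geq1$:
\begin{enumerate}
\item $M\neq_{\beta\eta}N$ is decidable in nondeterministic time $2_{r-1}^{q(n)}$, by an algorithm that is uniform in $r$.
\item If $M\neq_{\beta\eta}N$, then some valuation with sets of size at most $2_{r-1}^{q(n)}$ separates them.
\end{enumerate}
\end{prop}
\begin{proof}
Guess a set $E$ of atoms of the instance, and check that $\Gamma$ is $E$-true. Compile $M^E$ and $N^E$ to a program $t$ by Proposition~\ref{prop:compile}. By Lemma~\ref{lem:empty}, $M\neq_{\beta\eta}N$ exactly when some guess gives a satisfiable $t$. Moreover, any domain over which $t$ is satisfiable gives a separating valuation.

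If $r=1$, we conclude by the last sentence of Theorem~\ref{thm:sat}. If $r\geq2$, we apply Lemma~\ref{lem:rank} $r-2$ times. This yields an equivalent program of rank at most $1$, sort size $w=n^{O(1)}$ and size $s\leq2_{r-2}^{n^{O(1)}}$. The bounds of Theorem~\ref{thm:sat} are then $w^{O(1)}2^{O(s^3)}\leq2_{r-1}^{n^{O(1)}}$.
\end{proof}

\subsection{Lower bounds}\label{sub:lower}

Fix $r\geq2$. We build terms of order $r$ that inspect a free variable on a square whose side is a tower of $r-1$ exponentials. We identify a nonempty finite set with a type $1+\dots+1$. Any function between such sets, with a fixed number of arguments, is denoted by a closed term of order $1$ and polynomial size, by case analysis.

A \textbf{constraint system} consists of a nonempty finite set $\Theta$, a deterministic automaton over the alphabet $\{0,1\}^4$ with set of states $Q$ and initial state $q_0$, and a relation $C_q\subseteq\Theta^2$ for each $q\in Q$. Given $S$, and numbers $i,j,i',j'<2^S$, let $q(i,j,i',j')$ be the state reached by reading their $S$-bit expansions in parallel, most significant bits first. An \textbf{$S$-solution} is a map $\tau:\{0,\dots,2^S-1\}^2\to\Theta$ such that
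\[
(\tau(i,j),\tau(i',j'))\in C_{q(i,j,i',j')}\qquad\text{for all }i,j,i',j'<2^S .
\]

\begin{lem}\label{lem:grid}
From a constraint system and a number $m\geq1$ in unary, one can compute in polynomial time a term $M:\Bool$ of order $r$, in the context
\[
x_0:X,\qquad c_0,c_1:X\to X,\qquad f:X\to X\to\Theta,
\]
with the following property. Let $S=2_{r-2}^m$. Given a valuation and values for the variables, write $\hat\imath=c_{b_S}(\cdots c_{b_1}(x_0)\cdots)$ for the number $i$ with binary expansion $b_1\dots b_S$. Then $M$ denotes $\kw{true}$ if and only if $(i,j)\mapsto f\,\hat\imath\,\hat\jmath$ is an $S$-solution. For a fixed constraint system, $M$ has size $O(m)$.
\end{lem}
\begin{proof}
Let $\kw{ok}:Q\to\Theta\to\Theta\to\Bool$ test the relations $C_q$, and let $\kw{next}_b:Q\to Q$ be the transition on the letter $b$. Set $K_0=Q\to X\to X\to X\to X\to\Bool$ and $K_{l+1}=K_l\to K_l$, so that $\lv(K_l)=l+1$. We define terms $Z_l:K_l$ by:
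\begin{align*}
Z_0&=\lambda q\,x\,y\,x'y'.\ \kw{ok}\ q\ (f\,x\,y)\ (f\,x'y')\\
Z_1&=\lambda g.\,\lambda q\,x\,y\,x'y'.\bigwedge_{b\in\{0,1\}^4}g\ (\kw{next}_b\,q)\ (c_{b_1}x)\ (c_{b_2}y)\ (c_{b_3}x')\ (c_{b_4}y')\\
Z_l&=\lambda g.\,\lambda h.\ g\,(g\,h)\qquad(l\geq2).
\end{align*}
Writing $Z^m(N)$ for $m$ nested applications of $Z$ to $N$, we set
\[
M=Z_{r-1}^m(Z_{r-2})\ Z_{r-3}\cdots Z_0\ q_0\ x_0\ x_0\ x_0\ x_0,
\]
where the list $Z_{r-3}\cdots Z_0$ is empty if $r=2$. Its order is $\lv(K_{r-1})=r$.

For $l\geq2$ we have $Z_l^k(Z_{l-1})\,Z_{l-2}\beq Z_{l-1}^{2^k}(Z_{l-2})$. Using this $r-2$ times gives $M\beq Z_1^S(Z_0)\,q_0\,x_0\,x_0\,x_0\,x_0$. Unfolding the $S$ copies of $Z_1$, this denotes the conjunction, over all $i,j,i',j'<2^S$, of $\kw{ok}\ q(i,j,i',j')\ (f\,\hat\imath\,\hat\jmath)\ (f\,\hat\imath'\,\hat\jmath')$.
\end{proof}

Every $S$-solution arises in this way. Indeed, interpret $X$ by the binary words of length at most $S$, $x_0$ by the empty word, and $c_b$ by appending $b$ when the length allows it. Then the $\hat\imath$ are distinct, and $f$ can be chosen freely on them. So by Theorem~\ref{thm:scherer},
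\begin{equation}\label{eq:grid}
M\neq_{\beta\eta}\kw{false}\quad\text{if and only if}\quad\text{the system has an $S$-solution.}
\end{equation}

\subsection{Exact bounds}\label{sub:exact}

\begin{thm}\label{thm:main}
For each $r\geq1$, $\beta\eta$-equivalence of terms of order at most $r$ is \textnormal{co-}$(r-1)$\textnormal{-}\NEXP-complete.
\end{thm}
\begin{proof}
\emph{Upper bound.} By Proposition~\ref{prop:upper}.

\emph{Lower bound.} For $r=1$, a propositional formula is a term of order at most $1$ with free variables of type $\Bool$. By Theorem~\ref{thm:scherer}, it is equivalent to $\kw{true}$ exactly when it is a tautology.

For $r\geq2$, take a nondeterministic one-tape machine for a problem in $(r-1)$-\NEXP, and an input. Choose $m$, polynomial in the length of the input, so that $2^S=2_{r-1}^m$ exceeds the time and space used by the machine. We use the standard encoding of computations by tilings (see \emph{e.g.}\ \cite[Chapter~6]{bgg}). It gives in polynomial time a set of tiles $\Theta$, relations $H,V\subseteq\Theta^2$, a set $\Theta_{\mathrm{acc}}\subseteq\Theta$ and tiles $\theta_0,\dots,\theta_\ell$ with $\ell\geq1$. The input is accepted exactly when some $\tau:\{0,\dots,2^S-1\}^2\to\Theta$ satisfies, wherever the indices are in range:
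\begin{align*}
\tau(i,0)&=\theta_{\min(i,\ell)}, & (\tau(i,j),\tau(i+1,j))&\in H,\\
\tau(0,2^S-1)&\in\Theta_{\mathrm{acc}}, & (\tau(i,j),\tau(i,j+1))&\in V .
\end{align*}
An automaton with $O(\ell)$ states, reading $i,j,i',j'$, can compute $\min(i,\ell)$. It can also test whether $j$ is $0$ or $2^S-1$, whether $i'$ is $i$ or $i+1$, and whether $j'$ is $j$ or $j+1$. So these conditions form a constraint system of polynomial size. By Lemma~\ref{lem:grid} and \eqref{eq:grid}, the input is rejected exactly when $M\beq\kw{false}$.
\end{proof}

For $r\geq2$, abstracting the four free variables does not raise the order. So hardness already holds for closed terms, over a single atom and without the empty type.

We now turn to the size of models. For an inequivalent instance, consider the least $d$ such that some valuation with sets of size at most $d$ separates its terms. Let $\mathrm{Sep}_r(n)$ be the maximum of this number over the inequivalent instances of order at most $r$ and size at most $n$.

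\begin{thm}\label{thm:model}
For fixed $r\geq2$ we have $2_{r-1}^{\Omega(n)}\leq\mathrm{Sep}_r(n)\leq2_{r-1}^{n^{O(1)}}$.
\end{thm}
\begin{proof}
\emph{Upper bound.} By Proposition~\ref{prop:upper}.

\emph{Lower bound.} Apply Lemma~\ref{lem:grid} to the fixed constraint system with $\Theta=\Bool$ which requires that $\tau(i,j)=\kw{true}$ exactly when $i=j$. The resulting term $M$ has size $O(m)$, and $M\neq_{\beta\eta}\kw{false}$ by \eqref{eq:grid}. In a separating valuation, $M$ denotes $\kw{true}$ for some values of its variables. Then $f\,\hat\imath\,\hat\imath\neq f\,\hat\imath\,\hat\jmath$ whenever $i\neq j$, so the $\hat\imath$ are distinct. Hence $X$ has at least $2^S=2_{r-1}^m$ elements.
\end{proof}

\begin{thm}\label{thm:tower}
With no bound on the order, $\beta\eta$-equivalence with sums and the empty type is \Tower-complete.
\end{thm}
\begin{proof}
\emph{Upper bound.} An instance of size $n$ has order at most $n^2$. Determinizing the algorithm of Proposition~\ref{prop:upper} gives time $2_{n^2}^{n^{O(1)}}$, which is bounded by a tower of polynomial height.

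\emph{Lower bound.} It is \Tower-hard to decide whether a closed pure term of type $X\to X\to X$ reduces to $\lambda xy.x$ rather than to $\lambda xy.y$ \cite{statman79,nguyen}. These two normal forms are separated by a two-element set, so they remain inequivalent in the presence of sums.
\end{proof}

Evaluating a closed pure Boolean term of order $r$ takes a tower of height about $r/2$ \cite{terui}, much less than the towers of height about $r$ that bound reduction and interaction \cite{beck,clair}. Theorem~\ref{thm:main} shows that no such saving is possible for equivalence with sums, where every order costs an exponential. It also shows that higher-order environments add nothing to this cost, since the lower bound only uses free variables of level at most one. That lower bound does need a free variable with results in a sum type. Our results therefore do not determine the exact complexity, at fixed order and arbitrary types, of equivalence in the calculus \emph{without} sums.

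\begin{thebibliography}{99}

\bibitem{ack} W.~Ackermann. \emph{Solvable Cases of the Decision Problem}. North-Holland, 1954.

\bibitem{adhs} T.~Altenkirch, P.~Dybjer, M.~Hofmann and P.~Scott. Normalization by evaluation for typed lambda calculus with coproducts. In \emph{LICS}, 2001.

\bibitem{bdf} V.~Balat, R.~Di~Cosmo and M.~Fiore. Extensional normalisation and type-directed partial evaluation for typed lambda calculus with sums. In \emph{POPL}, 2004.

\bibitem{beck} A.~Beckmann. Exact bounds for lengths of reductions in typed $\lambda$-calculus. \emph{Journal of Symbolic Logic}, 66(3), 2001.

\bibitem{bgg} E.~B\"orger, E.~Gr\"adel and Y.~Gurevich. \emph{The Classical Decision Problem}. Springer, 1997.

\bibitem{cw} J.~L.~Carter and M.~N.~Wegman. Universal classes of hash functions. \emph{Journal of Computer and System Sciences}, 18(2), 1979.

\bibitem{clair} P.~Clairambault. Bounding linear head reduction and visible interaction through skeletons. \emph{Logical Methods in Computer Science}, 11(2:6), 2015.

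\bibitem{ds} D.~J.~Dougherty and R.~Subrahmanyam. Equality between functionals in the presence of coproducts. \emph{Information and Computation}, 157, 2000.

\bibitem{friedman} H.~Friedman. Equality between functionals. In \emph{Logic Colloquium}, Lecture Notes in Mathematics 453. Springer, 1975.

\bibitem{ghani} N.~Ghani. $\beta\eta$-equality for coproducts. In \emph{TLCA}, 1995.

\bibitem{lindley} S.~Lindley. Extensional rewriting with sums. In \emph{TLCA}, 2007.

\bibitem{ms} F.~J.~MacWilliams and N.~J.~A.~Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{nguyen} L.~T.~D.~Nguy\~{\^e}n. Simply typed convertibility is TOWER-complete even for safe $\lambda$-terms. \emph{Logical Methods in Computer Science}, 20(3:21), 2024.

\bibitem{scherer} G.~Scherer. Deciding equivalence with sums and the empty type. In \emph{POPL}, 2017.

\bibitem{schmitz} S.~Schmitz. Complexity hierarchies beyond Elementary. \emph{ACM Transactions on Computation Theory}, 8(1), 2016.

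\bibitem{schw} H.~Schwichtenberg. An upper bound for reduction sequences in the typed $\lambda$-calculus. \emph{Archive for Mathematical Logic}, 30, 1991.

\bibitem{statman79} R.~Statman. The typed $\lambda$-calculus is not elementary recursive. \emph{Theoretical Computer Science}, 9, 1979.

\bibitem{statman82} R.~Statman. Completeness, invariance and $\lambda$-definability. \emph{Journal of Symbolic Logic}, 47(1), 1982.

\bibitem{terui} K.~Terui. Semantic evaluation, intersection types and complexity of simply typed lambda calculus. In \emph{RTA}, 2012.

\end{thebibliography}

\end{document}
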